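# Atiyah–Hitchin brackets in arbitrary rank and genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaninsky computed the Poisson bracket of the Weyl function of the periodic 2×2 Dirac operator at one base point. His formula does not define a bracket on curves of a fixed genus. We extend it to every rank and to two base points. We then compute the bracket induced on finite-gap potentials, which is a finite sum over branch points. This leads to brackets of Atiyah–Hitchin type on every compact Riemann surface, and we determine exactly when they satisfy the Jacobi identity.

## 1. Known and new results

Fix $A=\operatorname{diag}(a_1,\dots,a_n)$ and consider
$$\Psi'=(\lambda A+U(x))\Psi, \tag{1}$$
where $U$ is smooth and periodic with values in $[A,\mathfrak{gl}_n]$. We rescale the period to 1. Writing $\delta F=\int_0^1\operatorname{tr}(\nabla F\,\delta U)\,dx$, the Poisson bracket and symplectic form are
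$$\{F,G\}=\int_0^1\operatorname{tr}(\nabla F\,[A,\nabla G])\,dx,\qquad 
\omega(\delta,\tilde\delta)=\int_0^1\operatorname{tr}(\delta U\operatorname{ad}_A^{-1}\tilde\delta U)\,dx. \tag{2}$$
The defocusing nonlinear Schrödinger equation (NLS) has $A=\operatorname{diag}(-i/2,i/2)$ and $U_{12}=\overline{U_{21}}$. The bracket used in [V1] is $-2$ times (2).

### Previous results

On rational functions $\chi(\mu)=\sum\rho_k/(z_k-\mu)$ there is a Poisson bracket
$$\{\chi(\mu),\chi(\nu)\}^f=(\chi(\mu)-\chi(\nu))\sum_k\frac{f(z_k)\rho_k}{(\mu-z_k)(\nu-z_k)} \tag{3}$$
for every polynomial $f$. The case $f=1$ is due to Atiyah and Hitchin [AH]. The hierarchy is due to Faybusovich–Gekhtman [FG] and Gekhtman–Vaninsky [GV].

For periodic NLS, let $X$ be the ratio of the components of the Floquet solution and $w$ its multiplier. Both are functions on the spectral curve. Put $\mu=\lambda(P)$ and $\nu=\lambda(Q)$. Vaninsky's main theorem [V1, Theorem 3.1] is
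$$\{X(x,P),X(x,Q)\}=\frac{(X(x,P)-X(x,Q))^2}{\mu-\nu}\cdot\frac{\Omega(P)+\Omega(Q)}2,\qquad \Omega=\frac{w^2+1}{w^2-1}. \tag{4}$$
Distinct base points are treated there only asymptotically. Moreover, the right side of (4) is not meromorphic on a finite-genus curve, because the Hamiltonian $X(x,P)$ opens closed gaps [V1, Remark 3.4]. The later survey [V2] goes no further than (4) for periodic problems, apart from a conjectural hierarchy for KdV.

Symplectic forms on finite-gap data were constructed in divisor and action–angle coordinates by Novikov–Veselov [NV] and Krichever–Phong [KP]. For rational Lax matrices see [AHH, BKS].

### New results

**Theorem 1** extends (4) to all $n$, Weyl subspaces of all dimensions, and two arbitrary base points.

**Theorem 2** gives the bracket of Weyl functions on the finite-gap manifold $\mathcal F$, in any rank and genus. For $n=2$ it reads
$$\{X(P),X(Q)\}_{\mathcal F}=(X(P)-X(Q))\sum_{k=1}^{2g+2}\frac{(X(P)-X_k)(X(Q)-X_k)}{2h_kX_k'\,(\mu-\lambda_k)(\nu-\lambda_k)}. \tag{5}$$
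Here $X=X_k+X_k't+\cdots$ and $\log w=\text{const}+h_kt+\cdots$ in the parameter $t=\sqrt{\lambda-\lambda_k}$ at the branch point $\lambda_k$. This genus $g$ counterpart of (3) is meromorphic in $P$ and $Q$.

**Theorem 3** drops periodicity and lets the $h_k$ be arbitrary nonvanishing functions of the branch points. It gives a necessary and sufficient condition for the Jacobi identity. In positive genus, the analogue of the hierarchy (3) is Poisson exactly when $\deg f\le1$. Its higher members become Poisson after an explicit reduction.

**Theorem 4** expresses $\omega|_{\mathcal F}$ in divisor coordinates. The result is the form of [NV, KP] plus a sum over ramification points. This sum vanishes in rank two but can be nonzero in rank three.

The existence of symplectic structures on finite-gap data is not new. To my knowledge these formulas and the Jacobi criterion are. Theorems 2–4 assume simple branching, and I do not address the KdV conjecture of [V2].

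The proofs use several known ideas: the product identity of [V1, Lemma 3.2], Cayley transforms of monodromy as in exchange algebras [BFP], the description of Lax flows by principal parts [Kr, Gr], Schlesinger deformations of branched covers [Kor], Rauch's formulas on Hurwitz spaces [D], and the differential $\delta p\,d\lambda$ of [KP].

## 2. The bracket on the full phase space

Let $\Phi(s,x,\lambda)$ be the transition matrix of (1), and put $M(x,\lambda)=\Phi(x+1,x,\lambda)$. Variation of constants gives
$$K:=M^{-1}\delta M=\int_x^{x+1}\Phi(s,x,\lambda)^{-1}\,\delta U(s)\,\Phi(s,x,\lambda)\,ds. \tag{6}$$

A *Weyl subspace* $W(x)$ at $\mu$ is the sum of the generalized eigenspaces of $M(x,\mu)$ for a chosen part of its spectrum. Locally it depends holomorphically on $U$.

Write $Z\cdot W$ for the infinitesimal action of a matrix $Z$ on the Grassmannian. Covectors at $W$ are the matrices $\xi$ with $\operatorname{im}\xi\subset W\subset\ker\xi$, and $\langle\xi,Z\cdot W\rangle=\operatorname{tr}(\xi Z)$. On these covectors, each eigenvalue of $\operatorname{Ad}_M$ is the ratio of a chosen eigenvalue of $M$ to an unchosen one. Hence $\operatorname{Ad}_M-1$ is invertible there.

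Put $\boldsymbol\Omega=(\operatorname{Ad}_M+1)(\operatorname{Ad}_M-1)^{-1}$. For a covector $\xi$ at $W(x)$, define a periodic function by
$$G_\xi(s)=\operatorname{Ad}_{\Phi(s,x,\mu)}(\operatorname{Ad}_M-1)^{-1}\xi\quad(x<s<x+1),\qquad G_\xi(x)=\tfrac12\boldsymbol\Omega\xi .$$

**Theorem 1.** *Let $W_1,W_2$ be Weyl subspaces at $\mu\neq\nu$. Let $F_1$ be a function of $W_1(x)$ with differential $\xi$, and $F_2$ a function of $W_2(y)$ with differential $\eta$. Then*
$$\{F_1,F_2\}=-\frac{\operatorname{tr}(\xi\,G_\eta(x))+\operatorname{tr}(G_\xi(y)\,\eta)}{\mu-\nu}. \tag{7}$$

*Proof.* Write $\delta W_1(x)=Z\cdot W_1(x)$. Varying $MW_1=W_1$ gives
$$Z\cdot W_1=(\delta M\,M^{-1}+MZM^{-1})\cdot W_1 .$$
Pairing with $\operatorname{Ad}_M\zeta$, for a covector $\zeta$, gives $\operatorname{tr}(Z(\operatorname{Ad}_M-1)\zeta)=\operatorname{tr}(\zeta K)$. By (6), $\nabla F_1=G_\xi$. Likewise $\nabla F_2=G_\eta$.

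The function $G_\xi$ jumps by $-\xi$ at $x$, and $G_\xi(x)$ is the mean of its one-sided limits. Elsewhere $G_\xi'=[\mu A+U,G_\xi]$. The same holds for $G_\eta$ with $y,\nu$. Away from the jumps, therefore,
$$(\operatorname{tr}G_\xi G_\eta)'=(\nu-\mu)\operatorname{tr}(G_\xi[A,G_\eta]).$$
The total jump of $\operatorname{tr}G_\xi G_\eta$ on the circle is $-\operatorname{tr}(\xi G_\eta(x))-\operatorname{tr}(G_\xi(y)\eta)$, also when $x=y$. The integral of the derivative plus the total jump is zero, which is (7). ∎

For $n=2$, the differential of the coordinate $X$ of the line through $(1,X)^T$ is $\xi_X=(1,X)^T(-X,1)$. We have $\operatorname{tr}(\xi_X\xi_Y)=-(X-Y)^2$, and $\operatorname{Ad}_M\xi_X=w^2\xi_X$ when $\operatorname{tr}A=0$. So (4) is the case $n=2$, $x=y$ of (7).

## 3. Weyl functions on compact Riemann surfaces

Fix $n\ge2$ and $g\ge0$, and put $r=g+n-1$. Let $\mathcal H$ be the Hurwitz space of connected genus $g$ covers $\lambda:\Gamma\to\mathbb P^1$ of degree $n$ having:

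- labelled simple poles $\infty_1,\dots,\infty_n$;
- $2r$ simple critical points $R_k$, with distinct values $\lambda_k$.

The $\lambda_k$ are local coordinates on $\mathcal H$. Put $\partial_k=\partial/\partial\lambda_k$, $t_k=\sqrt{\lambda-\lambda_k}$ and $\infty=\sum\infty_i$.

Let $\mathcal A$ be the $r$-dimensional space of differentials with at most simple poles at the $\infty_i$ and no other poles. For a differential $\alpha$, let $\alpha(R_k)$ and $\alpha''(R_k)$ denote the value and second derivative of $\alpha/dt_k$ at $t_k=0$.

Let $\mathcal W$ be the space of such covers together with a holomorphic map $X:\Gamma\to\mathbb P^{n-1}$ of degree $r$ satisfying $X(\infty_i)=[e_i]$. Put $\mathcal L=X^*\mathcal O(1)$ and let $\psi$ be the tautological section of $\mathcal L^{\oplus n}$. In a local trivialization, $\psi$ is a lift of $X$ to $\mathbb C^n$.

**Frames.** The components of $\psi$ define a map $\mathcal O^n\to\lambda_*\mathcal L$ that is invertible at $\lambda=\infty$. By Riemann–Roch both bundles have degree zero, so this map is an isomorphism. Consequently:

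- The values of $\psi$ on an unramified fibre form a basis of $\mathbb C^n$. Let $\Pi_j(\lambda)$ be the associated projectors.
- Over $\lambda_k$, a basis consists of $u_k=\psi(R_k)$, $v_k=\partial_{t_k}\psi(R_k)$, and the other $n-2$ values of $\psi$.
- $H^0(\mathcal L(-\infty))=H^1(\mathcal L(-\infty))=0$.

Conversely, a generic line bundle of degree $r$ has trivial direct image and so gives such a map $X$. Every compact Riemann surface admits a simply branched cover of $\mathbb P^1$, and thus occurs in some $\mathcal W$.

**Tangent vectors.** Put $\Theta=X^*T\mathbb P^{n-1}=\mathcal L^{\oplus n}/\mathcal O\psi$. The vanishing above gives
$$H^1(\Theta(-\infty))=0,\qquad H^0(\Theta(-\infty))\cong H^1(\mathcal O(-\infty))=\mathcal A^* .$$
The space of maps with prescribed values is smooth over the base when this $H^1$ vanishes, and its vertical tangent space is this $H^0$ [Kol, II.1.7]. So $\mathcal W\to\mathcal H$ is a submersion with fibres of dimension $r$.

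All variations of functions on $\Gamma$ are taken **at fixed $\lambda$**, so $\delta t_k=-\delta\lambda_k/(2t_k)$. Since $\partial_{t_k}X(R_k)\neq0$, the map $\delta\mapsto\delta X$ identifies tangent vectors to $\mathcal W$ with the meromorphic sections of $\Theta$ that vanish at $\infty$ and whose only singularities have the form
$$-\frac{\epsilon_k}{2t_k}\,\partial_{t_k}X+O(1)\quad\text{at }R_k .$$
Here $\epsilon_k=\delta\lambda_k$. We say that a rational matrix $Z(\lambda)$ *generates* $\delta$ if $\delta X=Z\cdot X$.

A *principal part* $\varphi$ is a finite collection of meromorphic germs, taken modulo germs of $\mathcal O(-\infty)$. There is a unique meromorphic section $s$ of $\mathcal L^{\oplus n}$ such that $s-\varphi\psi$ is everywhere a germ of $\mathcal L(-\infty)^{\oplus n}$. Its class modulo $\psi$ is a vertical vector $V[\varphi]$. This vector vanishes exactly when $\varphi$ is the principal part of a global meromorphic function. The Serre pairing is $\langle\alpha,V[\varphi]\rangle=\sum\operatorname{res}\varphi\alpha$.

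**The basic fields.** Define matrices $N_k,H_k$ by
$$N_ku_k=0,\quad N_kv_k=u_k,\qquad H_ku_k=u_k,\quad H_kv_k=-v_k,$$
with both vanishing on the other $n-2$ basis vectors.

Choose local lifts holomorphic in the local parameter and the moduli, with $\psi(\infty_i)$ constant. Call a local function *regular* if it is holomorphic in these variables and vanishes at the $\infty_i$. If $Z$ generates a vector field $Y$, then locally
$$Z\psi=Y\psi+\sigma\psi \tag{8}$$
for a scalar function $\sigma$. We use three kinds of fields.

| Field | Generator | $\sigma$ modulo regular functions |
|---|---|---|
| $V_k$ | $N_k/(\lambda-\lambda_k)$ | $t_k^{-1}$ at $R_k$ |
| $D_k$ | $H_k/\big(4(\lambda-\lambda_k)\big)$ | $\frac14t_k^{-2}$ at $R_k$ |
| $S_{ij}$, $j\ge0$ | polynomial part of $\lambda^j\Pi_i$ at infinity | $\lambda^j$ at $\infty_i$ |

At all other points $\sigma$ is regular. The last row is immediate. The first two follow from $\psi=u_k+t_kv_k+O(t_k^2)$, which gives
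$$\frac{N_k\psi}{t_k^2}=\frac{\psi}{t_k}+O(1),\qquad \frac{H_k\psi}{4t_k^2}=\frac{\psi}{4t_k^2}-\frac{v_k}{2t_k}+O(1).$$
Thus $V_k=V[t_k^{-1}]$ and $S_{ij}$ are vertical, while $D_k\lambda_j=\delta_{kj}$. The $S_{ij}$ are the flows of the integrable hierarchy.

A change of lift preserves $N_k$ and adds a multiple of $N_k$ to $H_k$. So $V_k\wedge D_k$ does not depend on the lift.

**Lemma 1.** *The $V_k$ are nonzero, span the vertical space, and satisfy $\sum_kV_k\otimes V_k=0$.*

*Proof.* A function with a single simple pole cannot vanish at $n\ge2$ points, so $V_k\neq0$.

We have $\langle\alpha,V_k\rangle=\alpha(R_k)$. If $\alpha\in\mathcal A$ vanishes at all $R_k$, then $\alpha/d\lambda$ is holomorphic and vanishes at $\infty$, so $\alpha=0$. Hence the $V_k$ span.

For $\alpha,\tilde\alpha\in\mathcal A$, the residue theorem for $\alpha\tilde\alpha/d\lambda$ gives $\sum_k\alpha(R_k)\tilde\alpha(R_k)=0$. ∎

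**Lemma 2.** *The field $V_k$ commutes with all $V_l$ and $S_{ij}$. For $l\neq k$,*
$$[D_k,V_l],\ [D_k,S_{ij}]\in\langle V_k\rangle,\qquad [D_k,D_l]\in\langle V_k,V_l\rangle,\qquad [D_k,V_k]\equiv\tfrac12V[t_k^{-3}]\pmod{V_k}.$$

*Proof.* Let $Y_1,Y_2$ be two fields from the table. Their commutator is vertical, since the $Y_a\lambda_k$ are constants. Applying the operator $[Y_1-Z_1,Y_2-Z_2]$ to $\psi$ shows that $[Y_1,Y_2]$ satisfies (8) with
$$Z=Y_1Z_2-Y_2Z_1-[Z_1,Z_2],\qquad \sigma=Y_1\sigma_2-Y_2\sigma_1 .$$
Hence $[Y_1,Y_2]=V[\sigma]$.

Vertical fields annihilate the local parameters and preserve regular functions. The same holds for $D_k$ away from $R_k$. At $R_k$, the field $D_k$ sends regular functions to $O(t_k^{-1})$, and $D_kt_k^{-1}=\frac12t_k^{-3}$. All the assertions now follow from the table. ∎

## 4. The bracket on finite-gap potentials

From now on the $a_i$ are distinct. Near $\infty_i$ take the lift whose $i$-th component is 1:
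$$\psi=e_i+\lambda^{-1}Ce_i+O(\lambda^{-2}).$$
This defines an off-diagonal matrix $C$. Put $U=[C,A]$.

The field $S=\sum a_iS_{i1}$ is generated by $\lambda A+U$. Let $\phi_x$ be its flow. Along a trajectory, $X(x,P)=\Phi(x,0,\lambda(P))X(0,P)$. The resulting $U(x)$ are the algebro-geometric potentials of [Kr].

If $\phi_1(m)=m$, then $U$ is periodic and $X(x,P)$ is an eigenline of $M(x,\lambda(P))$. Its eigenvalue $w=e^p$ is holomorphic on $\Gamma\setminus\infty$. Near $\infty_i$,
$$p=\int_0^1\big((\lambda A+U)\psi\big)_i\,dx=a_i\lambda+O(\lambda^{-1})\pmod{2\pi i}. \tag{9}$$
Put $h_k=dp(R_k)$ and
$$\mathcal F=\{m\in\mathcal W:\ \phi_1(m)=m,\ \ h_k\neq0\text{ for all }k\}.$$

Every periodic defocusing NLS potential with $g+1$ open gaps gives a point of $\mathcal F$. The required properties of $X$ are in [V1, §2.2]. The discriminant $\Delta=\cosh p$ satisfies $h_k^2=\pm2\Delta'(\lambda_k)$, which is nonzero at the ends of open gaps.

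Write $N_k(x)$ and $H_k(x)$ for the conjugates of $N_k$ and $H_k$ by $\Phi(x,0,\lambda_k)$.

**Theorem 2.** *The set $\mathcal F$ is a complex manifold of dimension $2r$, and the pull-back of $\omega$ to it is nondegenerate. Its Poisson tensor is*
$$\pi_h=\sum_{k=1}^{2r}h_k^{-1}\,V_k\wedge D_k. \tag{10}$$
*In particular, let $F_1,F_2$ be functions of $X(x,P)$ and $X(y,Q)$ with differentials $\xi,\eta$, where $\mu,\nu$ are finite and not branch points. Then*
$$\{F_1,F_2\}_{\mathcal F}=\sum_{k=1}^{2r}\frac{\operatorname{tr}(\xi N_k(x))\operatorname{tr}(\eta H_k(y))-\operatorname{tr}(\xi H_k(x))\operatorname{tr}(\eta N_k(y))}{4h_k(\mu-\lambda_k)(\nu-\lambda_k)}. \tag{11}$$

*Proof.* Fix $m\in\mathcal F$.

**Step 1: transport.** Let $B\in\langle N_k,H_k\rangle$ and $B(x)=\operatorname{Ad}_{\Phi(x,0,\lambda_k)}B$. Since $\Phi(x,0,\lambda_k+t_k^2)\psi$ lifts $X(x,\cdot)$, the matrix $Z=B(x)/(\lambda-\lambda_k)$ generates a tangent vector at $\phi_x(m)$.

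For this vector, $\delta C$ is the off-diagonal part of $B(x)$, so $\delta U=[B(x),A]$. On the other hand,
$$\partial_xZ-[\lambda A+U,Z]=[B(x),A]=\delta U .$$
This is the linearized flow equation. Therefore $B(x)/(\lambda-\lambda_k)$ generates the image under $d\phi_x$ of the vector generated by $B/(\lambda-\lambda_k)$.

The integral defining $\omega$ in (2) makes sense on all of $T_m\mathcal W$, although the variations $\delta U(x)$ need not be periodic. Use (6) with base point 0, and put $K_k=K(\lambda_k)$. Then
$$\omega(\delta,V_k)=-\operatorname{tr}(K_kN_k),\qquad \omega(\delta,D_k)=-\tfrac14\operatorname{tr}(K_kH_k). \tag{12}$$

**Step 2: smoothness.** Differentiate $M\psi=w\psi$ with respect to $t_k$ at $R_k$. This shows that $M(\lambda_k)=w(R_k)(1+h_kN_k)$ on $\langle u_k,v_k\rangle$. The other basis vectors are eigenvectors. Hence $N_k(1)=N_k$ and $H_k(1)=H_k-2h_kN_k$, so
$$d\phi_1V_k=V_k,\qquad d\phi_1D_k=D_k-\tfrac12h_kV_k. \tag{13}$$

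By Lemma 1, $d\phi_1-1$ maps onto the vertical space. Since $\phi_1$ preserves the fibres of $\mathcal W\to\mathcal H$, its fixed set is cut out near $m$ by $r$ equations with independent differentials. Thus $\mathcal F$ is smooth of dimension $2r$, and $T_m\mathcal F=\ker(d\phi_1-1)$.

**Step 3: expansion of a tangent vector.** We claim that every $\delta\in T_m\mathcal F$ satisfies
$$\delta=\sum_kh_k^{-1}\big(\omega(\delta,V_k)D_k-\omega(\delta,D_k)V_k\big). \tag{14}$$

Put $Z=\sum_j(\delta\Pi_j)\Pi_j$. Then $\delta X=Z\cdot X$ and $\Pi_jZ\Pi_j=0$. The matrix $Z$ is single-valued, holomorphic off the $\lambda_k$, and zero at infinity. Varying $M=\sum w_j\Pi_j$ along $\mathcal F$ gives
$$(w_j-w_i)\,\Pi_iZ\Pi_j=w_i\,\Pi_iK\Pi_j\qquad(i\ne j). \tag{15}$$

Near $\lambda_k$ put $t=t_k$, label the two merging sheets by $\pm$, and write $\psi=u(\lambda)+tv(\lambda)$. The projector $E=\Pi_++\Pi_-$ and the other $\Pi_j$ are holomorphic in $\lambda$ and the moduli. Hence
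$$Z-EZE=(\delta E)E+\sum_{j\neq\pm}(\delta\Pi_j)\Pi_j$$
is holomorphic at $\lambda_k$.

Define $J(\lambda)$ by $Jv=u$, $Ju=t^2v$ and $J(1-E)=0$. Then $\Pi_\pm=\frac12(E\pm J/t)$ and $J(\lambda_k)=N_k$. Equation (15) gives
$$EZE=-\frac14\Big(EKE-\frac{JKJ}{t^2}\Big)-\frac1{4t}\,\frac{w_++w_-}{w_+-w_-}\,(JKE-EKJ).$$
Here $(w_++w_-)/(w_+-w_-)=1/(h_kt)+O(t)$. So $Z$ has at most a simple pole at $\lambda_k$. Multiplying $2\times2$ matrices in the basis $u_k,v_k$, we find that its residue is
$$\tfrac14\operatorname{tr}(K_kN_k)N_k+\frac1{4h_k}\big(\operatorname{tr}(K_kH_k)N_k-\operatorname{tr}(K_kN_k)H_k\big).$$

Now $Z$ is the sum of its polar parts. By (12), this gives (14) with the additional term $-\frac14\sum_k\omega(\delta,V_k)V_k$. That term vanishes by Lemma 1.

**Step 4: inversion.** For a local function $G$ on $\mathcal W$, put
$$Y_G=\sum_kh_k^{-1}\big((D_kG)V_k-(V_kG)D_k\big).$$
By (13) and Lemma 1,
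$$(d\phi_1-1)Y_G=\tfrac12\sum_k(V_kG)V_k=0,$$
so $Y_G\in T_m\mathcal F$. By (14), $dG(\delta)=\omega(\delta,Y_G)$ for all $\delta\in T_m\mathcal F$.

A vector in the kernel of $\omega|_{\mathcal F}$ is therefore annihilated by every $dG$, and is zero. So $\omega|_{\mathcal F}$ is nondegenerate and $Y_G$ is the Hamiltonian vector of $G|_{\mathcal F}$. This proves (10). Step 1 then gives (11). ∎

For $n=2$ and $X_k\neq\infty$, the lift $(1,X)^T$ gives
$$\operatorname{tr}(\xi_XN_k)=-(X-X_k)^2/X_k',\qquad \operatorname{tr}(\xi_XH_k)=-2(X-X_k).$$
Substituting in (11) with $x=y=0$ yields (5). For defocusing NLS one has $|X_k|=1$, so (5) always applies.

## 5. The Jacobi identity

We now drop periodicity. Let $h_k$ be arbitrary nowhere vanishing holomorphic functions on a small chart of $\mathcal H$. Formula (10) defines a bivector $\pi_h$ on the part of $\mathcal W$ over this chart.

**Theorem 3.**

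**(a)** *The bivector $\pi_h$ is Poisson if and only if, throughout the chart,*
$$\frac14\alpha''(R_k)+\sum_{l\neq k}\frac{\partial_lh_k}{h_l}\,\alpha(R_l)=0 \tag{16}$$
*for every $k$ and every $\alpha\in\mathcal A$ with $\alpha(R_k)=0$.*

**(b)** *Let $dp$ be a family of differentials without residues, holomorphic off $\infty$, with constant $a$-periods and constant principal parts in the parameter $1/\lambda$. If $h_k=dp(R_k)\neq0$ for all $k$, then $\pi_h$ is Poisson.*

**(c)** *For $h$ as in (b) and a polynomial $f$, put*
$$\pi^f=\sum_k f(\lambda_k)h_k^{-1}V_k\wedge D_k .$$
*The $\pi^f$ with $\deg f\le d$ define compatible Poisson brackets on the functions annihilated by all $S_{ij}$ with $0\le j\le d-2$. If $g\ge1$, then $\pi^f$ itself is Poisson if and only if $\deg f\le1$.*

*Proof.* **(a)** Put $E_k=D_k/h_k$. We use the formula for the Schouten bracket of decomposable bivectors, together with Lemma 2. For $k\neq l$ only one term survives:
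$$[V_k\wedge E_k,V_l\wedge E_l]=[E_k,E_l]\wedge V_k\wedge V_l=\Big(\frac{\partial_lh_k}{h_lh_k^2}D_k-\frac{\partial_kh_l}{h_kh_l^2}D_l\Big)\wedge V_k\wedge V_l .$$
For $k=l$ the bracket is $2h_k^{-2}D_k\wedge V_k\wedge[D_k,V_k]$. Summing,
$$[\pi_h,\pi_h]=2\sum_kh_k^{-2}D_k\wedge V_k\wedge J_k,\qquad J_k=\tfrac12V[t_k^{-3}]+\sum_{l\ne k}\frac{\partial_lh_k}{h_l}V_l. \tag{17}$$

The $D_k$ are independent modulo vertical vectors, and $V_k\neq0$. So (17) vanishes exactly when $J_k\in\langle V_k\rangle$ for every $k$. By Serre duality this is (16).

**(b)** Let $\rho_k$ be the differential with zero $a$-periods whose only singularity is $t_k^{-2}dt_k$ at $R_k$. By the Riemann bilinear relations, $\beta_{kl}=\frac12\rho_k(R_l)$ is symmetric in $k\neq l$.

The differential $\partial_kdp$ has zero $a$-periods, and its only singularity is $\frac12h_kt_k^{-2}dt_k$. It therefore equals $\frac12h_k\rho_k$. This gives Rauch's formula
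$$\partial_lh_k=\beta_{kl}h_l\qquad(l\neq k).$$

The function $\rho_k/d\lambda$ is $O(\lambda^{-2})$ at $\infty$. Its singularities are $\frac12t_k^{-3}+O(t_k^{-1})$ at $R_k$ and $\beta_{kl}t_l^{-1}$ at $R_l$. The principal part of a global function defines the zero vector, so $J_k\in\langle V_k\rangle$.

**(c)** We may assume $f\ne0$. Let $I_k(f)$ be the vertical vector defined by the germs of $f(\lambda)\rho_k/d\lambda$ at the points $\infty_i$ alone. If $\deg f\le d$, it is a combination of the $S_{ij}$ with $j\le d-2$.

Replacing each $h_k$ by $h_k/f(\lambda_k)$ turns $\partial_lh_k/h_l$ into $\beta_{kl}f(\lambda_l)/f(\lambda_k)$. The global function $f(\lambda)\rho_k/d\lambda$ shows that the new $J_k$ satisfies $f(\lambda_k)J_k\equiv-I_k(f)$ modulo $V_k$. Hence
$$[\pi^f,\pi^f]=-2\sum_kf(\lambda_k)h_k^{-2}\,D_k\wedge V_k\wedge I_k(f). \tag{18}$$
This holds where all $f(\lambda_k)\neq0$, and then everywhere by continuity.

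By Lemma 2, each $S_{ij}$ preserves $\pi^f$. So the stated algebra of functions is closed under the bracket, and (18) vanishes on it. Compatibility follows because $\pi^f$ is linear in $f$. For $d\le1$ no condition is imposed on the functions, so $\pi^f$ is Poisson.

Conversely, suppose that $g\ge1$, $\deg f\ge2$ and $\pi^f$ is Poisson. By (18) and continuity, $V_k\wedge I_k(f)=0$ throughout the chart. Apply this to the covers $(\Gamma,\lambda+c)$ with $c$ small. They have the same $t_k$, $\rho_k$ and $d\lambda$, so
$$V_k\wedge I_k\big(f(\cdot+c)\big)=0\quad\text{in }\ \textstyle\bigwedge^2H^1(\Gamma,\mathcal O(-\infty)).$$
The translates of $f$ span all polynomials of degree at most $\deg f$. Thus $I_k(\lambda^2)\in\langle V_k\rangle$.

This means that some meromorphic function, with at most a simple pole at $R_k$ and no other pole, takes the values
$$c_{ik}=(\lambda^2\rho_k/d\lambda)(\infty_i)$$
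at the points $\infty_i$. As $g\ge1$, that function is constant. So $c_{1k}=c_{2k}$ for all $k$.

Let $\rho^{(i)}$ be the differential with zero $a$-periods whose only singularity is $-d\lambda$ at $\infty_i$. The bilinear relations give $\rho^{(i)}(R_k)=-c_{ik}$. Hence $(\rho^{(1)}-\rho^{(2)})/d\lambda$ is holomorphic on $\Gamma$. It equals $-1$ at $\infty_1$ and $1$ at $\infty_2$, a contradiction. ∎

Part (b) applies near every cover. For $g\ge1$ take a holomorphic $dp$ that is nonzero at all $R_k$. For $g=0$ take $dp=\rho^{(1)}$.

By (9), and because its periods lie in $2\pi i\mathbb Z$, the differential $d\log w$ on $\mathcal F$ extends locally to a family as in (b). Theorem 2 then shows that $\mathcal F$ is locally a symplectic leaf of the resulting Poisson structure.

## 6. Divisor coordinates

Fix a linear form $\ell$ on $\mathbb C^n$ with all $\ell(e_i)\ne0$. Let $\gamma_1,\dots,\gamma_r$ be the zeros of $\ell\psi$.

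**Theorem 4.** *On the open part of $\mathcal F$ where the $\gamma_j$ are distinct and differ from the $R_k$,*
$$\omega=\sum_{j=1}^rd\lambda(\gamma_j)\wedge dp(\gamma_j)-\frac12\sum_{k=1}^{2r}d\lambda_k\wedge dp_k,\qquad p_k=p(R_k). \tag{19}$$
*Here $d$ is the exterior derivative on $\mathcal F$. The second sum vanishes for $n=2$. It can be nonzero for $n=3$.*

*Proof.* Use the meromorphic lift with $\ell\psi=1$, also in defining $D_k$. Write (14) as $\delta=\sum(\epsilon_kD_k+\tau_kV_k)$, so that $\epsilon_k=\delta\lambda_k$. Use tildes for a second vector $\tilde\delta\in T_m\mathcal F$. The values of the coefficients in (14) give
$$\omega(\delta,\tilde\delta)=\sum_kh_k(\epsilon_k\tilde\tau_k-\tau_k\tilde\epsilon_k). \tag{20}$$

Let $Z$ be the corresponding combination of the generators in the table. The function $\sigma=\ell Z\psi$ in (8) is now global, and it vanishes at $\infty$. Its polar parts are
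$$\frac{\epsilon_k}{4t_k^2}+\frac{\tau_k}{t_k}\ \text{ at }R_k,\qquad -\frac{\delta(\lambda(\gamma_j))}{\lambda-\lambda(\gamma_j)}\ \text{ at }\gamma_j .$$
The latter comes from the moving simple pole of $\psi$.

Expand $p=p_k+h_kt_k+b_kt_k^2+\cdots$ and put $\tilde\alpha=(\tilde\delta p)\,d\lambda$. Then
$$\tilde\alpha=\big(-h_k\tilde\epsilon_k+2(\tilde\delta p_k-b_k\tilde\epsilon_k)t_k+O(t_k^2)\big)dt_k . \tag{21}$$
Together with (9), this shows that $\tilde\alpha\in\mathcal A$. The residue theorem for $\sigma\tilde\alpha$ gives
$$\sum_j\delta(\lambda(\gamma_j))\,(\tilde\delta p)(\gamma_j)=\sum_k\Big(-h_k\tau_k\tilde\epsilon_k+\tfrac12\epsilon_k(\tilde\delta p_k-b_k\tilde\epsilon_k)\Big).$$

Antisymmetrize in $\delta,\tilde\delta$. The terms with $b_k$ cancel. So does the difference between $(\tilde\delta p)(\gamma_j)$ and $\tilde\delta(p(\gamma_j))$, which is a fixed multiple of $\tilde\delta(\lambda(\gamma_j))$. With (20) we obtain (19).

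For $n=2$ we have $e^{2p_k}=\det M(\lambda_k)=e^{\lambda_k\operatorname{tr}A}$. Hence $d\lambda_k\wedge dp_k=0$.

For $n=3$ take $\Gamma=\mathbb P^1$, let $\zeta_1,\zeta_2,\zeta_3$ be the cube roots of unity, and put
$$\lambda=\frac z{z^3-1}-\frac13,\qquad p=2\pi i\Big(\frac{z^2}{z^3-1}+\frac13\Big),\qquad a_j=2\pi i\,\zeta_j,\qquad X=\Big[\frac1{z-\zeta_j}\Big]_{j=1}^3 .$$
The critical points of $\lambda$ are $z=\infty$ and the roots of $2z^3+1$. They are simple and have distinct values. The differential $dp$ vanishes only where $z(z^3+2)=0$.

At $z=\zeta_j$, the function $p-a_j\lambda$ takes the value
$$\kappa_j=\tfrac{2\pi i}3(\zeta_j^{-1}+1+\zeta_j)\in2\pi i\mathbb Z .$$
Since $p$ is a global function, $S=-\sum\kappa_jS_{j0}$ on this fibre. Thus $\phi_x$ acts by $\operatorname{diag}(e^{-x\kappa_j})$, and $\phi_1$ fixes $X$. By (9) and Liouville's theorem the multiplier is $e^p$. So we have a point $m\in\mathcal F$.

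By (21), the kernel of the map $T_m\mathcal F\to\mathcal A$, $\delta\mapsto\alpha=(\delta p)\,d\lambda$, is vertical. By dimension count the map is onto. Choose $\delta,\tilde\delta$ with $\alpha=dz/(z^3-1)$ and $\tilde\alpha=z\alpha$. Then (21) gives
$$\sum_k(d\lambda_k\wedge dp_k)(\delta,\tilde\delta)=-\sum_k\operatorname*{res}_{R_k}\frac{\alpha^2\,d(\tilde\alpha/\alpha)}{dp\,d\lambda}=-\frac1{2\pi i}\sum_k\operatorname*{res}_{R_k}\frac{(z^3-1)^2\,dz}{z(z^3+2)(2z^3+1)} .$$
Each of the last four residues equals $-\frac12$. The result is $1/(\pi i)\neq0$. ∎

For $n=2$, Theorem 4 recovers the Flaschka–McLaughlin canonical variables [FM] on $\mathcal F$ from the Weyl-function bracket. This is the finite-gap form of the derivation left incomplete in [V1, §3.4]. For $n=3$, the example shows that these variables need not be canonical for the restriction of (2).
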